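\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
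\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Stable and unstable localised patterns near a Turing instability\\ in two, three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the stability of small localised steady states of reaction--diffusion systems near a Turing instability in two or more dimensions. When the quadratic coefficient is nonzero, we prove that every such state is unstable, whatever its shape, unless its $L^2$ norm is exponentially large. For gradient systems there is no exception. When the quadratic coefficient is small, the branch of radial spots folds back, and the outcome depends on the dimension. Planar spots stay unstable. In four or more dimensions, the spots of two-component systems become asymptotically stable at the fold. In three dimensions they stay unstable for every two-component system, but become stable for an open set of three-component systems.
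\end{abstract}

\section{Introduction}\label{s:intro}

We consider stationary localised solutions of parabolic systems
\begin{equation}\label{eq:RD}
\partial_t\bu=\bL(-\Delta;p)\bu+\bN(\bu;p),\qquad \bu\in\R^m,\quad \bx\in\R^{n+1},\quad n\geq1,
\end{equation}
close to a Turing instability of the state $\bu=\mathbf 0$. Here $p$ is a vector of parameters, $\bL$ is a matrix polynomial and $\bN$ is the nonlinearity. This class contains reaction--diffusion systems, for which $\bL(-\Delta)=\mathbf D\Delta+\mathbf M$, and the Swift--Hohenberg equation
\begin{equation}\label{eq:SH}
\partial_tu=-(1+\Delta)^2u-\mu u+\nu u^2-u^3 .
\end{equation}
Localised solutions of such equations are used to describe vegetation patches, optical solitons and chemical spots; see the review \cite{BHL}. In these applications it matters which solutions are stable.

The existence of radial solutions is well understood. Building on the work of Scheel \cite{Scheel}, Lloyd and Sandstede \cite{LS} found a spot, now called spot A, and two rings in the planar equation \eqref{eq:SH}. They also showed that the spot A branch folds back at small amplitude when $\nu$ is small. McCalla and Sandstede \cite{MS} found a second spot, spot B, and treated three dimensions. Hill \cite{Hill} extended these results to two-component systems and general $n$. In particular, spot A exists in every dimension, and near $r=|\bx|=0$ it has the profile
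\[
\bu(r)=C\mu^{\frac12}J_0^{(n)}(r)\,\be+\cO(\mu),\qquad J^{(n)}_\ell(r):=2^{\frac{n-1}{2}}\Gamma\big(\tfrac{n+1}{2}\big)r^{-\frac{n-1}{2}}J_{\ell+\frac{n-1}{2}}(r),
\]
where $\be$ is the critical eigenvector.

Much less is known about stability, which is raised in \cite[\S4]{Hill} as an open problem even in two and three dimensions. For the planar Swift--Hohenberg equation, \cite{LS,LSAC} report that spots are unstable at onset, and find numerically that they can be stable at finite amplitude. Cadiot \cite{Cadiot} has determined the stability of individual planar patterns at fixed parameter values by computer-assisted proof. There is also a large theory of spikes in the singular limit of very different diffusivities \cite{WW}, which is a different regime from ours.

We address two questions: whether a generic Turing bifurcation can create a stable localised pattern of any shape, and whether the fold of spot A creates one. Theorem~\ref{thm:unstable} answers the first in the negative. It needs no symmetry and no information on the profile. It can be seen as a counterpart, for the Euclidean group, of the theorem of Ihrig and Golubitsky \cite{IG} that quadratic terms destabilise bifurcating branches with compact symmetry. Theorems~\ref{thm:spot} and~\ref{thm:stable} answer the second question as follows.
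\begin{center}
\begin{tabular}{|c|l|}
\hline
Dimension & Spot A just beyond its fold\\ \hline
$2$ & unstable, with at least $c\mu^{-1/2}$ unstable eigenvalues\\
$3$ & unstable for \eqref{eq:SH} and for all two-component systems;\\
 & asymptotically stable for an open set of three-component systems\\
$\geq4$ & asymptotically stable for \eqref{eq:SH} and for all two-component systems\\ \hline
\end{tabular}
\end{center}
Stability always refers to arbitrary perturbations, radial or not. To our knowledge, these are the first fully localised patterns in more than one dimension that are proved to be stable arbitrarily close to a Turing point.

Our approach is to compress the linearisation to the sphere of critical wave vectors. This idea comes from the weak-coupling theory of operators whose symbol vanishes on a sphere \cite{LSW,HS,CM}. That theory treats a fixed self-adjoint potential with a small coupling constant, whereas our potential is the unknown pattern and our operator is not self-adjoint. We control the pattern with the fractal restriction estimate of Du and Zhang \cite{DZ}. To pass from approximate eigenfunctions to eigenvalues we adapt the maximum principle argument of Tang and Zworski \cite{TZ}.

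We state our results in \S\,\ref{s:results}, prove the general instability theorem in \S\,\ref{s:unstable}, and analyse spot A in \S\,\ref{s:spots}. Questions that remain open are collected in \S\,\ref{s:discussion}.

\section{Main Results}\label{s:results}

We write $d:=n+1$ and place the Turing point at $p=0$. The following hypothesis is assumed throughout.

\begin{hyp}\label{hyp}\,
\begin{enumerate}[label=(\roman*)]
\item (Parabolicity) $\bL(s;p)$ is a real matrix polynomial in $s$ with coefficients continuous in $p$. Its leading term is $-s^j\mathbf D(p)$ with $j\geq1$, and the eigenvalues of $\mathbf D(0)$ have positive real part.
\item (Nonlinearity) $\bN$ is real, holomorphic in $\bu$ on a fixed ball in $\mathbb C^m$, and continuous in $(\bu,p)$. It has the form $\bN=\bQ(\bu,\bu)+\bC(\bu,\bu,\bu)+\cO(|\bu|^4)$, with $\bQ$ and $\bC$ symmetric and multilinear.
\item (Turing instability) For $s\geq0$ the eigenvalues of $\bL(s;0)$ have negative real part, except for an algebraically simple eigenvalue $0$ at $s=1$. Its continuation satisfies
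\begin{equation}\label{eq:disp}
\lambda_c(s;p)=-\mu(p)-(s-1)^2+\cO(|s-1|^3).
\end{equation}
\end{enumerate}
\end{hyp}

Any nondegenerate maximum of $\lambda_c$ can be put in the form \eqref{eq:disp} by a $p$-dependent rescaling of $\bx$ and $t$. Let $\be$ and $\be^*$ be the right and left critical eigenvectors of $\bL(1;p)$, continuous in $p$ and with $\be^*\be=1$, and let $\Pi:=I-\be\be^*$. The quadratic coefficient and the cubic interaction function are
\begin{equation}\label{eq:g}
\gamma(p):=\be^*\bQ(\be,\be),\qquad g(\rho):=\Big[-\be^*\bC(\be,\be,\be)+2\be^*\bQ\big(\be,\Pi\bL(\rho^2)^{-1}\Pi\bQ(\be,\be)\big)\Big]_{p=0}.
\end{equation}
The function $g$ is defined for $\rho\ne1$, and it is bounded by Lemma~\ref{lem:G}.

\begin{rmk}\label{rmk:const}
For \eqref{eq:SH} we have $\gamma=\nu$ and $g\equiv1$. The function $g$ is also constant for every two-component reaction--diffusion system. Indeed, at $p=0$ the affine function $\be^*\bL(s)\be$ vanishes to second order at $s=1$ by \eqref{eq:disp}, so it vanishes identically. Cramer's rule then gives $\Pi\bL^{-1}\Pi=0$.
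\end{rmk}

A \emph{localised solution} is a nonzero steady state that tends to zero as $|\bx|\to\infty$. We take $\mu>0$, so that the background is stable. The linearisation $\cL:=\bL(-\Delta)+D\bN(\bu)$ on $L^2(\R^d)$ then has only isolated eigenvalues of finite multiplicity in $\Real\lambda>-\mu$. We call $\bu$ \emph{unstable} if one of them has positive real part. We call $\bu$ \emph{asymptotically stable} if every solution of \eqref{eq:RD} that starts close to $\bu$ in $H^d(\R^d)$ stays close and converges exponentially to a translate of $\bu$. By a \emph{gradient system} we mean one in which $\bL$ is symmetric and $\bN$ is a gradient.

\begin{thm}\label{thm:unstable}
Fix $n\geq1$ and assume $\gamma(0)\neq0$. There is a constant $c>0$ with the following property. Let $|p|<c$ and $\mu>0$, and let $\bu$ be any localised solution with $\|\bu\|_\infty<c$ and
\begin{equation}\label{eq:size}
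\|\bu\|_{L^2}\leq\exp\Big(\|\bu\|_\infty^{-\frac{1}{5(n+2)}}\Big).
\end{equation}
Then $\cL$ has an eigenvalue with $\Real\lambda\geq\max\{\mu/4,\,c\|\bu\|_\infty^2\}$. For gradient systems, including \eqref{eq:SH}, condition \eqref{eq:size} can be omitted.
\end{thm}

The norms of the spots and rings in \cite{LS,MS,Hill} scale algebraically in $\mu$, so all of these patterns are unstable at onset when $\gamma(0)\ne0$. To find stable patterns we therefore let $\gamma$ become small. We first introduce the quantities that govern this regime.

\begin{defn}
For $\ell\in\mathbb N_0$, the normalised Gegenbauer polynomial is
\begin{equation}\label{eq:P}
P_\ell(\cos\vartheta):=\int_{S^{n-1}}(\cos\vartheta+\ri\xi_1\sin\vartheta)^\ell\dd\xi,
\end{equation}
where $\mathrm d\xi$ is the uniform probability measure. We set
\[
c_n:=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2)},\qquad \tau:=\frac{\pi c_n}{2}\Big(\frac34\Big)^{\frac{n-2}2}.
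\]
For $n\geq2$ we define
\begin{equation}\label{eq:q}
\begin{pmatrix}q_\ell'\\ q_\ell''\end{pmatrix}:=\pi c_n^2\int_0^1g(2x)\begin{pmatrix}P_\ell(1-2x^2)\\ P_\ell(x)^2\end{pmatrix}\big(2x(1-x^2)\big)^{n-2}\dd x,\qquad q_\ell:=q_\ell'+2q_\ell'',\qquad q:=q_1 .
\end{equation}
Note that $q_0'=q_0''=q$. For $n=1$ we define $q:=(2g(0)+g(2))/4\pi$.
\end{defn}

\begin{defn}\label{def:spot}
Let $\eps:=\sqrt\mu$ and $\Lambda:=|\log\eps|$, and put $\Lambda_1:=\Lambda$ and $\Lambda_n:=1$ for $n\geq2$. A \underline{spot A family} with parameter $\alpha\geq0$ is a sequence of radial localised solutions, at parameters $p\to0$ with $\mu>0$, for which
\[
A:=\sup_{r\ge0}\,(1+r)^{\frac n2}|\bu(r)|+\eps^{\frac12}\|\bu\|_{L^2}\qquad\text{and}\qquad a:=\be^*\bu(0)
\]
satisfy $\Lambda_na^2/\eps\to\alpha$ and
\begin{equation}\label{eq:regime}
|\gamma|A+\Lambda_nA^2=\cO(\eps).
\end{equation}
\end{defn}

These are the scalings in which spot A and its fold are constructed in \cite{LS,Hill}. If $\gamma(0)\neq0$, then $\alpha=0$. Statements about a family are meant for all but finitely many of its members.

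\begin{thm}\label{thm:spot}
Fix $n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item (Amplitude) Every spot A family satisfies $\bu=aJ_0^{(n)}(r)\be+o(a)$ uniformly in $r$, and
\begin{equation}\label{eq:amp}
\eps=\tau\gamma a-q\Lambda_na^2+o(\eps).
\end{equation}
\item (Existence) Let $n\geq2$, $\alpha\geq0$ and $q\alpha\neq1$. A spot A family with parameter $\alpha$ exists along every sequence $p\to0$ with $\mu>0$ and $\eps/(\tau\gamma)^2\to\alpha/(1+q\alpha)^2\in[0,\infty]$.
\item (Spectrum) Let $n\geq2$, take a spot A family with parameter $\alpha$, and define
\begin{equation}\label{eq:k}
k_\ell:=2(1+q\alpha)P_\ell(\tfrac12)-\alpha q_\ell .
\end{equation}
Fix $k_*\in(0,1)$ different from every $k_\ell$. The spectrum of $\cL$ in $\Real\lambda\geq(k_*^2-1)\mu$ consists of real eigenvalues
\[
\lambda_\ell=\big(k_\ell^2-1+o(1)\big)\mu,
\]
one for each $\ell$ with $k_\ell>k_*$. Each $\lambda_\ell$ is algebraically simple in each spherical harmonic of degree $\ell$, and $\lambda_1=0$.
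\item (Planar spots) If $n=1$ and $q\alpha\geq0$, then $\cL$ has at least $c\mu^{-1/2}$ eigenvalues with $\Real\lambda\geq\mu/4$, counted with multiplicity. Here $c>0$ depends on the family.
\end{enumerate}
\end{thm}

We have $k_0=2-q\alpha$ and $k_1=1$. For $q>0$, the fold of \eqref{eq:amp} lies at $q\alpha=1$, which is where the radial eigenvalue changes sign. At a generic Turing point $k_\ell=2P_\ell(\frac12)$, and for $n\geq2$ this is less than $1$ for all $\ell\geq2$ (see \S\,\ref{ss:stable}). In three or more dimensions, spot A therefore bifurcates with exactly one unstable eigenvalue, $\lambda_0\sim3\mu$, and its kernel consists of translations.

\begin{thm}\label{thm:stable}
Fix $n\geq2$, and assume $\gamma(0)=0$ and $q>0$. Suppose that
\begin{equation}\label{eq:crit}
4P_\ell(\tfrac12)-q_\ell/q<1\qquad\text{for all }\ell\geq2 .
\end{equation}
Then there is $\beta_0\in(0,1)$ such that, for each compact $\mathcal J\subset(\beta_0,1)$, the system \eqref{eq:RD} has an asymptotically stable radial localised solution for all sufficiently small $p$ with $\mu>0$ and $4q\sqrt\mu/(\tau\gamma)^2\in\mathcal J$. Concerning condition \eqref{eq:crit}, the following hold.
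\begin{enumerate}[label=(\roman*)]
\item If $n\geq3$, it holds for \eqref{eq:SH} and for all two-component reaction--diffusion systems.
\item If $n=2$, it fails for these equations at $\ell=6$, and all of their spot A families are unstable. More precisely, $\lambda_0>0$ when $q\alpha<1$, and $\lambda_6>0$ when $q\alpha>\frac{2353}{2767}$.
\item Let $n=2$, take a two-component reaction--diffusion system with $\gamma(0)=0$ and $g\equiv g_0\geq0$, and add an inhibitor:
\begin{equation}\label{eq:three}
\partial_t\bu=\bL(-\Delta)\bu+\bN(\bu)-\beta v\bu,\qquad\partial_tv=\sigma^2\Delta v-v+(\be^*\bu)^2 .
\end{equation}
If $\sigma$ is sufficiently large and $\beta>g_0\sigma$, then \eqref{eq:three} satisfies $q>0$ and \eqref{eq:crit}. Both conditions are open.
\end{enumerate}
\end{thm}

The coupling in \eqref{eq:three} is modelled on the nonlocal term in Turing's unpublished equation for phyllotaxis \cite{Dawes}.

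\section{Proof of Theorem~\ref{thm:unstable}}\label{s:unstable}

From now on $p$ and $\|\bu\|_\infty$ are small. The constants $C,c>0$ do not depend on them, nor on the degree $\ell$ of a spherical harmonic. We identify functions of $\rho=|\xi|$ with Fourier multipliers, and write
\[
z:=\lambda+\mu,\qquad G_\lambda:=(\lambda-\bL(\rho^2))^{-1},\qquad\omega_\kappa:=\big((\rho^2-1)^2+\kappa^2\big)^{\frac12},\qquad\theta_\kappa:=1+\omega_\kappa^{-1}.
\]
Norms without a subscript are $L^2$ norms or operator norms on $L^2$, and $\fS_j$ is the Schatten class. A \emph{sector} of degree $\ell$ is the space of functions $\phi(r)\mathcal Y(\bx/r)$, where $\mathcal Y$ is a fixed spherical harmonic of degree $\ell$. Radial multipliers and radial potentials preserve each sector.

\subsection{The Resolvent}

\begin{lem}\label{lem:G}
For $\mu\ge0$, $\Real z>0$ and $0<\kappa^2\leq|z|$, we have
\[
G_\lambda=\frac{\be\be^*}{(\rho^2-1)^2+z}+R_\lambda,\qquad|R_\lambda|\leq C\theta_\kappa,\qquad|\Pi R_\lambda\Pi|\leq C .
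\]
\end{lem}

\begin{proof}
Away from $\rho=1$, all terms are uniformly bounded. For small $y=\rho^2-1$, the matrix $G_\lambda$ differs by a bounded term from $\be_y\be_y^*/(\lambda-\lambda_c)$. Here $\be_y=\be+\cO(y)$ and $\be_y^*=\be^*+\cO(y)$ are the critical eigenvectors of $\bL(\rho^2)$, and $\lambda-\lambda_c=z+y^2+\cO(y^3)$. The claims follow from $|z+y^2|\geq c\,\omega_\kappa^2$ and $\Pi\be_y\be_y^*\Pi=\cO(y^2)$.
\end{proof}

For fixed $\mu>0$ and $\Real z>0$, the kernel of $G_\lambda$ is integrable against an exponential weight. By the usual weighted estimate, localised solutions are Schwartz functions, and so are all bounded or square-integrable generalised eigenfunctions with $\Real z>0$.

Let $\cI:=[\frac34,\frac54]$, and fix a smooth cut-off $\chi(\rho)$ supported in $\cI$ and equal to one near $\rho=1$. The multiplier $(1-\chi)G_0$ is a smooth symbol of negative order, uniformly in $p$. Its kernel $\mathcal K$ is therefore integrable against every polynomial weight, with uniform bounds. A localised solution satisfies $\bu=G_0\bN(\bu)$, so
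\begin{equation}\label{eq:split}
\bu=\bu_1+\bu_2,\qquad\bu_1:=\chi\bu,\qquad\bu_2=\mathcal K*\bN(\bu).
\end{equation}

\subsection{An Instability Criterion}

In this subsection, operators act either on $L^2(\R^d)$ or, if the potentials are radial, on a single sector. Let $\bV$ be a matrix potential with $|\bV|\leq C|\bu|$, and put $V:=\be^*\bV\be$. Let $V_0$ be a bounded self-adjoint operator, with Birman--Schwinger operator $B_\kappa:=\omega_\kappa^{-1}V_0\omega_\kappa^{-1}$. We assume that, for some $\kappa\in[\eps,1]$,
\begin{equation}\label{eq:ass}
\|B_\kappa\|\leq b,\qquad\big\||\bu|\theta_\kappa\big\|+\big\|\omega_\kappa^{-1}(V-V_0)\omega_\kappa^{-1}\big\|\leq\delta .
\end{equation}
Constants may depend on $b$, and $\delta$ is small depending on $b$. Note that $\|\bu\|_\infty\le\delta$, since $\theta_\kappa\ge1$.

\begin{lem}\label{lem:scalar}
For $\Real z\geq\kappa^2$ the operator $I-R_\lambda\bV$ is invertible, and $W_\lambda:=\be^*\bV(I-R_\lambda\bV)^{-1}\be$ satisfies
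\[
\|\omega_\kappa^{-1}(W_\lambda-V_0)\omega_\kappa^{-1}\|\leq C\delta .
\]
The equation $\phi=G_\lambda\bV\phi$ has a nonzero solution if and only if $((1+\Delta)^2+z-W_\lambda)\psi=0$ does.
\end{lem}

\begin{proof}
Write $\theta=\theta_\kappa$ and $T:=\theta\be\be^*+\Pi$, and set $\tilde R:=T^{-1}R_\lambda T^{-1}$ and $\tilde V:=T\bV T$. By Lemma~\ref{lem:G}, both $\tilde R$ and $\be^*\tilde R\be\,\theta$ are uniformly bounded. By \eqref{eq:ass}, $\tilde V=\be\be^*\theta V\theta+\cO(\delta)$ and $\theta V\theta=B_\kappa+\cO(\delta)$. Hence
\[
\tilde V\tilde R\tilde V=\be\be^*(\theta V\theta)(\be^*\tilde R\be\,\theta)(V\theta)+\cO(\delta)=\cO(\delta).
\]
Thus $(\tilde R\tilde V)^2=\cO(\delta)$, and $I-\tilde R\tilde V=T^{-1}(I-R_\lambda\bV)T$ has a uniformly bounded inverse. Moreover,
\[
\theta W_\lambda\theta=\be^*\big(\tilde V+\tilde V\tilde R\tilde V(I-\tilde R\tilde V)^{-1}\big)\be=\theta V\theta+\cO(\delta),
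\]
which gives the estimate. Solutions of the two equations correspond through $(I-R_\lambda\bV)\phi=\psi\be$.
\end{proof}

The next result turns growth in the self-adjoint model into an eigenvalue of $\cL$. Its logarithmic loss resembles the one in Kahan's theorem on nearly Hermitian matrices \cite{Kahan}.

\begin{prop}\label{prop:crit}
Let $\bV=D\bN(\bu)$. Assume \eqref{eq:ass} and, for some $M\geq1$,
\[
\sup\spec B_\kappa\geq\tfrac32,\qquad\|B_{M\kappa}\|\leq\tfrac12,\qquad N:=3+\|B_\kappa\|_{\fS_d}<\infty .
\]
If $\delta\log N$ is sufficiently small, depending on $b$ and $M$, then $\cL$ has an eigenvalue with $\Real\lambda\geq\kappa^2/4$. For gradient systems it suffices that $\delta$ is small.
\end{prop}

\begin{proof}
Let $H:=-(1+\Delta)^2+V_0$ and $E:=\sup\spec H$. The first assumption gives $E\geq\frac32\kappa^2$. The second gives $V_0\leq\frac12((1+\Delta)^2+M^2\kappa^2)$. Combining this with $2E-H\geq E$, we obtain $2E-H\geq c\,\omega^2$, where $\omega:=\omega_{\sqrt E}$.

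For $|\zeta|<\frac16$ put $z=E(1+\zeta)$, so that $\Real\lambda\geq\kappa^2/4$. By Lemma~\ref{lem:scalar},
\[
\cF(\zeta):=\omega^{-1}\big((1+\Delta)^2+z-W_\lambda\big)\omega^{-1}=\cF_0(\zeta)+\cO(\delta),
\]
where
\[
\cF_0(\zeta):=\omega^{-1}(z-H)\omega^{-1}=I+\zeta E\omega^{-2}-B_{\sqrt E}.
\]
The family $\cF$ is holomorphic and Fredholm of index zero, so it suffices to find a point where it is not invertible. We know that $\cF_0(0)\geq0$, that $\cF_0(0)$ has a kernel, and that $\cF_0(1)\geq c$.

In the gradient case, $\cF(\zeta)$ is self-adjoint for real $\zeta$. Since $\cF_0$ is affine in $\zeta$, the bottom of the spectrum of $\cF(\zeta)$ is negative at $\zeta=-\frac17$ and positive at $\zeta=\frac17$. It vanishes somewhere in between, as required.

In general, suppose that $\cF$ is invertible for all $|\zeta|<\frac16$. The spectral theorem gives
\[
\|\cF_0(\zeta)^{-1}\|\leq C\|(2E-H)(z-H)^{-1}\|\leq C/|\Imag\zeta| .
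\]
Together with the kernel of $\cF_0(0)$, this yields
\begin{equation}\label{eq:twobounds}
\|\cF(\zeta)^{-1}\|\leq C/|\Imag\zeta|\quad\text{for }|\Imag\zeta|\geq C\delta,\qquad\|\cF(0)^{-1}\|\geq c/\delta .
\end{equation}
Factorise $\cF=(\cF+B_{\sqrt E})(I-\mathcal S)$. The first factor has a uniformly bounded inverse, so $\|\mathcal S\|\leq C$ and $\|\mathcal S\|_{\fS_d}\leq CN$. By Carleman's inequalities \cite[\S XI.9]{DS}, the regularised determinant $D(\zeta):=\det_d(I-\mathcal S(\zeta))$ satisfies
\[
|D|\leq\re^{CN^d},\qquad|D|\,\|(I-\mathcal S)^{-1}\|\leq\re^{CN^d}.
\]
At $\zeta=\ri/12$, the eigenvalues $s_j$ of $\mathcal S$ are bounded and, by \eqref{eq:twobounds}, bounded away from $1$. Hence $\log|D(\ri/12)|\geq-C\sum|s_j|^d\geq-CN^d$. Since $D$ has no zeros, Harnack's inequality gives $\log|D|\geq-CN^d$ on $|\zeta|\leq\frac18$. It follows that $\log\|\cF^{-1}\|\leq CN^d$ on this disc.

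Now let $\eta:=(12d\log N)^{-1}$, which exceeds $C\delta$. On the rectangle $|\Real\zeta|\leq\frac1{12}$, $|\Imag\zeta|\leq\eta$, we claim that
\[
\log\|\cF(\zeta)^{-1}\|\leq\log\frac C\eta+CN^d\,\frac{\cos(\Imag\zeta/\eta)\cosh(\Real\zeta/\eta)}{\cosh(1/(12\eta))}.
\]
Indeed, this holds on the boundary, the left side is subharmonic, and the right side is harmonic. At $\zeta=0$ we get $\|\cF(0)^{-1}\|\leq C\log N$, which contradicts \eqref{eq:twobounds} when $\delta\log N$ is small.
\end{proof}

\subsection{Estimates from the Birman--Schwinger Norm}

For the rest of \S\,\ref{s:unstable} we work on $L^2(\R^d)$, with $\bV=D\bN(\bu)$ and
\[
V_0=V=2\be^*\bQ(\be,\bu)+\cO(|\bu|^2).
\]
We show that a bound on $\|B_\kappa\|$ alone controls both $\|B_{M\kappa}\|$ and $\delta$. Let $\cA_h:=\{\xi:||\xi|^2-1|\leq h\}$. The first lemma uses invariance under modulations, as in the monotonicity argument of \cite{HLT}.

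\begin{lem}\label{lem:decay}
If $M\geq1$ and $M\kappa$ is small, then $\|B_{M\kappa}\|\leq CM^{-1/2}\|B_\kappa\|+C\|V\|_\infty$.
\end{lem}

\begin{proof}
Let $\kappa\leq h\leq h_*$, where $h_*$ is small and fixed. Each point of $\cA_h$ reaches the unit sphere after a move of length $\cO(h)$ along the axis of its largest coordinate. So $\cA_h$ is covered by $Ch/\kappa$ translates $\cA_\kappa-\bk$ with $|\bk|\leq Ch$. For such $\bk$ we have $\omega_\kappa(|\xi+\bk|)\leq C\omega_h(|\xi|)$ for all $\xi$.

If $\hat\phi$ is supported in one translate, then multiplying both $\phi$ and $\psi$ by $\re^{\ri\bk\cdot\bx}$ gives $|\langle V\psi,\phi\rangle|\leq C\|B_\kappa\|\kappa\|\phi\|\|\omega_h\psi\|$. By the Cauchy--Schwarz inequality over the translates,
\begin{equation}\label{eq:slice}
|\langle V\psi,\phi\rangle|\leq C\|B_\kappa\|(\kappa/h)^{\frac12}\|\omega_h\phi\|\|\omega_h\psi\|\qquad\text{whenever }\operatorname{supp}\hat\phi\subset\cA_h .
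\end{equation}
Put $h_i:=2^iM\kappa$ for those $i\ge0$ with $h_i\leq h_*$. Split a general $\phi$ into pieces $\phi_i$ with frequencies in $\cA_{h_0},\ \cA_{h_1}\setminus\cA_{h_0},\dots$, and one outer piece. In $\langle V\phi,\phi\rangle$, pair each $\phi_i$ with itself and with the sum of all later pieces. These functions have frequencies where $\omega_{h_i}\leq C\omega_{M\kappa}$, so \eqref{eq:slice} bounds the $i$th contribution by $C\|B_\kappa\|(2^iM)^{-1/2}\|\omega_{M\kappa}\phi\|^2$. The outer piece paired with itself contributes at most $C\|V\|_\infty\|\omega_{M\kappa}\phi\|^2$. Summing over $i$ completes the proof.
\end{proof}

The next lemma is where $d\geq2$ and $\gamma\neq0$ enter. Every unit vector is a difference of two unit vectors, so every critical mode of $\bu$ is detected by $B_\kappa$.

\begin{lem}\label{lem:density}
Assume that $\gamma(0)\neq0$, $\|B_\kappa\|\leq b$ and $\kappa$ is small. Then $\|\bu\|_\infty\leq Cb\kappa$, and
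\[
\int_{|\bx-\bx_0|<L}|\bu|^2\dd\bx\leq Cb^2\kappa^2L^{d-1}\qquad\text{for all }\bx_0\in\R^d,\ 0<L\leq\kappa^{-1}.
\]
\end{lem}

\begin{proof}
The case $L<1$ follows from the sup bound, so let $L\geq1$. Let $\sP$ be the Fourier projection onto $\cA_\kappa$, so that $\|\sP V\sP\|\leq2b\kappa^2$. For $|\bk|\in\cI$, the unit spheres centred at $0$ and $\bk$ meet transversally. Hence $|\cA_\kappa\cap(\cA_\kappa+\bk)|=\kappa^2\mathsf m(\bk)$, where $\mathsf m$ is smooth and bounded below, uniformly in $\kappa$.

Given $h\in L^2$ supported in $|\bx|<L$, define $\hat h_1:=\chi\hat h/\mathsf m$. Computing the trace in Fourier variables, we find
\begin{equation}\label{eq:trace}
\kappa^2\Big|\int h\,(\chi V)\dd\bx\Big|=C\big|\operatorname{tr}(\sP V\sP\,\sP h_1\sP)\big|\leq Cb\kappa^2\|\sP h_1\sP\|_{\fS_1}.
\end{equation}
Let $Z$ be the $L^2$-Sobolev space of order $d$ on $\cA_\kappa$ formed with the derivatives $\kappa\partial_\rho$ and $L^{-1}\nabla_{S^{d-1}}$. The operator $\sP h_1\sP$ has kernel $C\hat h_1(\xi-\xi')$, and $\|\nabla^j\hat h_1\|\leq CL^j\|h\|$ for $j\le d$. Since $\kappa\leq L^{-1}$, its Hilbert--Schmidt norm from $L^2(\cA_\kappa)$ to $Z$ is at most
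\[
C\Big(\sum_{j\leq d}L^{-2j}\int|\nabla^j\hat h_1|^2\kappa^2\mathsf m\dd\bk\Big)^{\frac12}\leq C\kappa\|h\| .
\]
Sobolev's inequality on cells of size $\kappa\times L^{-1}\times\dots\times L^{-1}$ shows that point evaluations on $Z$ have squared norm at most $C\kappa^{-1}L^{d-1}$. Integrating over $\cA_\kappa$, the embedding $Z\subset L^2(\cA_\kappa)$ has squared Hilbert--Schmidt norm at most $CL^{d-1}$. Therefore $\|\sP h_1\sP\|_{\fS_1}\leq C\kappa L^{(d-1)/2}\|h\|$.

Let $\|\cdot\|_{(L)}$ be the supremum of the $L^2$ norms over all balls of radius $L$. By \eqref{eq:trace} and translation invariance,
\[
\|\chi V\|_{(L)}\leq Cb\kappa L^{\frac{d-1}2}.
\]
It remains to recover $\bu$ from $\chi V$. Since $\gamma(0)\neq0$, the map $\bv\mapsto(\bL(\rho^2)\bv,2\be^*\bQ(\be,\bv))$ is injective near $\rho=1$, and it has a smooth left inverse, uniformly in $p$. Using this left inverse near $\rho=1$ and $\bL^{-1}$ elsewhere, we write $\bu$ as $\mathcal K_1*\chi V$ plus convolutions of $\cO(|\bu|^2)$ terms with uniformly integrable kernels. The kernel $\mathcal K_1$ is uniformly Schwartz. Thus
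\[
\|\bu\|_{(L)}\leq C\|\chi V\|_{(L)}+C\|\bu\|_\infty\|\bu\|_{(L)},\qquad\|\bu\|_\infty\leq C\|\chi V\|_{(1)}+C\|\bu\|_\infty^2,
\]
and the quadratic terms can be absorbed.
\end{proof}

We now use the following estimate of Du and Zhang \cite[Corollary 1.7 and Theorem 2.3]{DZ}. Let $\mathfrak m$ be a measure on a ball of radius $R\geq1$ in $\R^{d+1}$ that gives mass at most $CL^d$ to every ball of radius $L$. If $\hat\phi$ is supported in a fixed ball of $\R^d$, then
\begin{equation}\label{eq:DZ}
\int|\re^{\ri t\Delta}\phi(\bx)|^2\dd\mathfrak m(\bx,t)\leq C_\eta R^{\frac d{d+1}+\eta}\|\phi\|^2\qquad\text{for every }\eta>0 .
\end{equation}

\begin{lem}\label{lem:delta}
Under the assumptions of Lemma~\ref{lem:density}, $\big\||\bu|\theta_\kappa\big\|\leq Cb\,\kappa^{\frac9{20(d+1)}}$.
\end{lem}

\begin{proof}
Since $\|\bu\|_\infty\leq Cb\kappa$, it suffices to bound $\||\bu|\phi\|$ in terms of $\|\omega_\kappa\phi\|$ for $\phi$ with frequencies in $\rho\leq2$. Let $R:=\kappa^{-1}$. The fundamental theorem of calculus, applied to $t\mapsto\re^{\ri t(1+\Delta)}\psi(\bx)$, gives
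\[
|\psi(\bx)|^2\leq\frac2R\int_0^R|\re^{\ri t\Delta}\psi|^2\dd t+2R\int_0^R|\re^{\ri t\Delta}(1+\Delta)\psi|^2\dd t .
\]
Let $\mathcal Q$ be a cube of side $R$. By Lemma~\ref{lem:density}, we may apply \eqref{eq:DZ} to the measure $(b\kappa)^{-2}|\bu|^2\dd\bx\dd t$ on $\mathcal Q\times[0,R]$. For $\psi$ with frequencies in $\rho\leq3$, this yields
\[
\int_{\mathcal Q}|\bu|^2|\psi|^2\dd\bx\leq C_\eta b^2\kappa^{\frac1{d+1}-\eta}\|\omega_\kappa\psi\|^2 .
\]
Take $\psi_j:=\varphi(\kappa\bx-j)\phi$ for $j\in\mathbb Z^d$, where $\hat\varphi\in C_c^\infty$ and $|\varphi|\geq1$ on the unit cube. Each derivative of the cut-off gives a factor $\kappa$, so $\sum_j\|\omega_\kappa\psi_j\|^2\leq C\|\omega_\kappa\phi\|^2$. We sum over the cubes and choose $\eta=1/(10(d+1))$.
\end{proof}

\subsection{Choosing the Spectral Scale}

Partition frequency space into $J$ sets, namely $\{\rho>2\}$ and finitely many sets of diameter less than $\frac12$. Put $b:=3J$. The norm $\|B_\kappa\|$ is continuous in $\kappa$ and is at most $\|V\|_\infty\kappa^{-2}$. Let $\kappa$ be the smallest number with $\kappa\geq\eps$ and $\|B_\kappa\|\leq b$. Then $\kappa$ is small, and Lemma~\ref{lem:delta} gives \eqref{eq:ass} with $\delta=C\kappa^{9/(20(d+1))}$. We claim that
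\begin{equation}\label{eq:top}
\sup\spec B_\kappa\geq\tfrac32 .
\end{equation}

Suppose first that $\kappa=\eps$. We can write $\bN(\bu)=\bV_1\bu$ with $\bV_1=\frac12D\bN(\bu)+\cO(|\bu|^2)$, so that $\bu=G_0\bV_1\bu$. Apply Lemma~\ref{lem:scalar} with $\bV_1$ and $\frac12V$ in place of $\bV$ and $V_0$, and with $\lambda=0$. It shows that an operator $I-\frac12B_\eps+\cO(\delta)$ has a kernel. Hence $B_\eps$ has spectrum within $C\delta$ of $2$, which gives \eqref{eq:top}.

Suppose next that $\kappa>\eps$, so that $\|B_\kappa\|=3J$. If \eqref{eq:top} fails, then the form $\mathfrak q(\phi):=\frac32\|\omega_\kappa\phi\|^2-\langle V\phi,\phi\rangle$ is nonnegative. Split $\phi=\sum\phi_j$ according to the partition. On a set of diameter less than $\frac12$ we have $\langle V\phi_j,\phi_j\rangle=\langle((1-\chi)V)\phi_j,\phi_j\rangle$. By \eqref{eq:split}, $|(1-\chi)V|$ is bounded by a superposition of translates of $|\bu|^2$ with bounded total weight. Hence
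\[
|\langle V\phi_j,\phi_j\rangle|\leq C\delta^2\|\omega_\kappa\phi_j\|^2\leq\|\omega_\kappa\phi_j\|^2 .
\]
On $\{\rho>2\}$ the final bound holds because $\|V\|_\infty$ is small. Since $\mathfrak q\geq0$, we obtain
\[
\mathfrak q(\phi)\leq J\sum_j\mathfrak q(\phi_j)\leq\tfrac52J\|\omega_\kappa\phi\|^2 .
\]
This gives $\|B_\kappa\|\leq\frac52J$, a contradiction, and \eqref{eq:top} is proved.

By Lemma~\ref{lem:decay}, $\|B_{M\kappa}\|\leq\frac12$ for a fixed $M$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} gives
\[
\|B_\kappa\|_{\fS_d}\leq C\kappa^{-1}\|V\|_{L^d}\|\omega_\kappa^{-1}\|_{L^d}\leq C\kappa^{-2}\|\bu\|^{2/d}.
\]
From \eqref{eq:top} we have $\kappa^2\leq C\|\bu\|_\infty$, so \eqref{eq:size} implies $\log N\leq C\kappa^{-8/(20(d+1))}$. Thus $\delta\log N$ is small, and Proposition~\ref{prop:crit} provides an eigenvalue with $\Real\lambda\geq\kappa^2/4$. For gradient systems the bound on $N$ is not needed. Finally, $\kappa^2\geq\mu$ by construction and $\kappa\geq c\|\bu\|_\infty$ by Lemma~\ref{lem:density}. This proves Theorem~\ref{thm:unstable}. \qed

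\section{Proof of Theorems~\ref{thm:spot} and~\ref{thm:stable}}\label{s:spots}

In this section, constants may depend on the bound in \eqref{eq:regime}.

\subsection{Radial Densities}

We say that a function in a sector of degree $\ell$ has \emph{density} $f$ if it equals
\[
\mathcal Y(\bx/r)\int_0^\infty f(\rho)J^{(n)}_\ell(\rho r)\dd\rho ,
\]
where $\mathcal Y=1$ for radial functions. We write $\langle f\rangle:=\int f\dd\rho$. Fourier multipliers act on densities by multiplication, and the squared $L^2$ norm is a constant multiple of $\int|f|^2\rho^{-n}\dd\rho$. A radial function $h$ has density $C\rho^n\int h(r)J_0^{(n)}(\rho r)r^n\dd r$, with $C=1$ if $n=1$. We recall that $|J_0^{(n)}(r)|\leq C(1+r)^{-n/2}$.

The function $\ri^\ell J^{(n)}_\ell(\rho r)\mathcal Y(\bx/r)$ is the average of $\re^{\ri\rho\bx\cdot\xi}\mathcal Y(\xi)$ over unit vectors $\xi$. Multiplying two such averages and applying the Funk--Hecke formula gives
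\begin{equation}\label{eq:product}
J_0^{(n)}(\rho_1r)J_\ell^{(n)}(\rho_2r)=\int\cT(\rho;\rho_1,\rho_2)P_\ell(\cos\vartheta)J_\ell^{(n)}(\rho r)\dd\rho,\qquad\cT:=\frac{c_n\rho}{\rho_1\rho_2}\sin^{n-2}\vartheta' .
\end{equation}
Here $\vartheta$ and $\vartheta'$ are the angles opposite $\rho_1$ and $\rho$ in the triangle with sides $\rho,\rho_1,\rho_2$, and $\cT=0$ if there is no such triangle. The kernel $\cT$ is the probability density of $|\rho_1\xi+\rho_2\xi'|$ for independent uniform unit vectors $\xi,\xi'$. We have $|P_\ell|\leq1$ on $[-1,1]$, the kernel $\cT$ is smooth on $\cI^3$, and $\tau=\frac\pi2\cT(1;1,1)$.

Given a spot A family, let $\bff$ and $\bF$ be the densities of $\bu_1$ and $\bN(\bu)$, so that $\bff=\chi G_0\bF$. Put $\bar u:=(|\bu|^2+|\mathcal K|*|\bu|^2)^{1/2}$. By \eqref{eq:split},
\begin{equation}\label{eq:ubar}
\bar u\leq CA(1+r)^{-\frac n2},\qquad\|\bar u\|\leq CA\eps^{-\frac12},\qquad|\bu_2|\leq C\bar u^2,\qquad\bN(\bu)=\bQ(\bu_1,\bu_1)+\cO(\bar u^3).
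\end{equation}

\begin{lem}\label{lem:apriori}
For every $n\geq1$, a spot A family satisfies
\[
\|\bff\|_{L^1}\leq CA,\qquad\|\Pi\bff\|_{L^1}\leq C(A^2+\Lambda\eps A),\qquad\sup_\cI|\be^*\bF|\leq C\eps A,\qquad\sup_\cI|\bF|\leq CA^2 .
\]
\end{lem}

\begin{proof}
Denote the first three quantities by $x$, $y$ and $\Phi$. Splitting the integrals at $r=1/\eps$ and using \eqref{eq:ubar}, we get
\[
\int\bar u^3(1+r)^{-\frac n2}\dd\bx\leq C\Lambda_nA^3\leq C\eps A,\qquad\|\bF\|_{L^2(\cI)}^2\leq C\int\bar u^4\dd\bx\leq C\eps A^2 .
\]
On $|\rho-1|\leq h$, the $L^1$ norm of $\bff$ is at most $Ch^{1/2}\eps^{-1/2}A$. Elsewhere it is at most $Ch^{-3/2}\|\bF\|_{L^2(\cI)}$. Taking $h=\eps^{1/2}$ gives the preliminary bound $x\leq CA\eps^{-1/4}\leq C\eps^{1/4}$, so $\Lambda x\to0$.

By \eqref{eq:product}, \eqref{eq:ubar} and Lemma~\ref{lem:G},
\begin{equation}\label{eq:boot}
\sup_\cI|\bF|\leq C(x^2+\Lambda_nA^3),\qquad\Phi\leq C(|\gamma|x^2+xy+\eps A),\qquad y\leq C\Lambda\Phi+C\|\bF\|_{L^2(\cI)} .
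\end{equation}
Insert the third bound into the second and absorb the term $C\Lambda x\Phi$. With \eqref{eq:regime}, this gives $\Phi\leq C\eps At^2$, where $t:=1+x/A$. Lemma~\ref{lem:G} also gives
\[
x\leq Ch^{\frac12}\eps^{-\frac12}A+C\Phi/h+C\Lambda\sup_\cI|\bF| .
\]
Choosing $h=\eps t^{4/3}$ and absorbing $C\Lambda x^2$, we find $t\leq Ct^{2/3}$. Hence $t\leq C$, and the remaining bounds follow from \eqref{eq:boot}.
\end{proof}

\subsection{The Spot A Branch for \texorpdfstring{$n\geq2$}{n>=2}}\label{ss:branch}

Here and in \S\,\ref{ss:spec} we take $n\geq2$ and identify functions with their densities. Define the norms
\[
\|f\|_X:=\int_0^\infty(1+\rho^{-1})|f|\dd\rho,\qquad\|f\|_Y:=\|f\|_{L^1}+\sup_\rho\rho^{-1}|f(\rho)| .
\]
Then $Y\subset X$, Schwartz functions lie in $Y$, and functions in $X$ are continuous and vanish at infinity. Since $\cT\leq c_n\rho/(\rho_1\rho_2)$, formula \eqref{eq:product} gives
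\[
\|w\psi\|_Y\leq C\|w\|_X\|\psi\|_X
\]
for the product of a radial function $w$ and a function $\psi$ in any sector. In particular, $\bN$ is analytic from a ball of radial functions in $X$ into $Y$.

Let $I_\eps:=\{|\rho-1|\leq1/\Lambda\}$, and split
\[
G_\lambda=S_z\be\be^*+R_\lambda',\qquad S_z:=\frac{\mathbf 1_{I_\eps}}{(\rho^2-1)^2+z}.
\]
For $\Real z\geq c\eps^2$, Lemma~\ref{lem:G} and direct integration give
\begin{equation}\label{eq:S}
\|R_\lambda'\|_{Y\to X}\leq C\Lambda,\qquad\|S_z\|_X\leq C|z|^{-\frac12},\qquad\langle S_z\rangle=\frac{\pi+o(1)}{2\sqrt z}\quad\text{if }z=\cO(\eps^2).
\end{equation}
Define $g_\lambda:=-\be^*\bC(\be,\be,\be)-2\be^*\bQ(\be,\Pi G_\lambda\Pi\bQ(\be,\be))$. These multipliers are uniformly bounded, and they converge to $g$ at each $\rho\neq1$ as $(p,\lambda)\to0$. In the expression $\be^*\bQ(\be,R_\lambda'\bQ(\be,\be))$, every block of $R'_\lambda$ other than $\Pi R_\lambda'\Pi=\Pi G_\lambda\Pi$ comes with a factor $\gamma$. Hence
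\begin{equation}\label{eq:geff}
\be^*\bC(\be,\be,\be)+2\be^*\bQ\big(\be,R'_\lambda\bQ(\be,\be)\big)=-g_\lambda+\cO(|\gamma|\Lambda)\qquad\text{as operators }Y\to X.
\end{equation}

\begin{lem}\label{lem:conc}
Let $w_1,w_2$ be radial and let $\psi$ lie in a sector of degree $\ell$. Suppose that all three have scalar densities supported in $I_\eps$ and bounded in $X$. As $(p,\lambda)\to0$, the following hold on $I_\eps$, uniformly in $\ell$ and in the three functions:
\begin{align*}
\tfrac\pi2\,w_1\psi&=\tau P_\ell(\tfrac12)\langle w_1\rangle\langle\psi\rangle+o(1),\\
\tfrac\pi2\,\psi\,g_\lambda(w_1w_2)&=q_\ell'\langle w_1\rangle\langle w_2\rangle\langle\psi\rangle+o(1),\\
\tfrac\pi2\,w_1\,g_\lambda(w_2\psi)&=q_\ell''\langle w_1\rangle\langle w_2\rangle\langle\psi\rangle+o(1).
\end{align*}
Moreover, $P_\ell(\frac12)\to0$ and $q_\ell\to0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Since $n\geq2$, formula \eqref{eq:P} shows that $P_\ell\to0$ locally uniformly on $(-1,1)$. This gives the last claim, and shows that the family $\{P_\ell\}$ is equicontinuous at each point of $(-1,1)$. The first formula then follows from \eqref{eq:product}, because the triangle becomes equilateral.

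For the other two, apply \eqref{eq:product} twice, with intermediate frequency $s\in(0,3)$. The product of the two kernels $\cT$ is uniformly bounded. As the other four frequencies tend to $1$, it converges to $c_n^2(2x(1-x^2))^{n-2}$ for $s=2x<2$, and to zero for $s>2$. The angular factors converge, uniformly in $\ell$, to $P_\ell(1-2x^2)$ in the second formula and to $P_\ell(x)^2$ in the third. Dominated convergence in $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spot} (i) and (ii) for $n\geq2$]
Let $A$ be any sequence satisfying \eqref{eq:regime}. The steady equation is equivalent to
\[
\bu=w\be+\bv,\qquad w=S_\mu\be^*\bN(\bu),\qquad\bv=R_0'\bN(\bu).
\]
For $\|w\|_X=\cO(A)$, the last equation is a contraction for $\bv$ on $\|\bv\|_X\le c/\Lambda$. Its solution is analytic in $w$, and
\begin{equation}\label{eq:v}
\bv=R_0'\bQ(\be,\be)w^2+\cO(\Lambda^2\|w\|_X^3).
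\end{equation}
By \eqref{eq:geff}, the remaining equation is $w=S_\mu\mathcal N(w)$, where
\[
\mathcal N(w)=\gamma w^2-w\,g_\lambda|_{\lambda=0}(w^2)+\cO\big(|\gamma|\Lambda\|w\|_X^3+\Lambda^2\|w\|_X^4\big)\quad\text{in }Y .
\]
The remainder has derivative $o(\eps)$ by Cauchy's estimate.

Put $\varpi:=S_\mu/\langle S_\mu\rangle$ and write $w=\tilde a\varpi+w'$ with $\langle w'\rangle=0$. The equation becomes
\[
w'=S_\mu\Big(\mathcal N(w)-\int\varpi\,\mathcal N(w)\dd\rho\Big),\qquad\tilde a=\int S_\mu\,\mathcal N(w)\dd\rho .
\]
By Lemma~\ref{lem:conc}, $D\mathcal N(w)\psi$ is constant on $I_\eps$ up to an error $o(\eps)\|\psi\|_X$. So the right side of the first equation has Lipschitz constant $o(1)$ in $w$. That equation has a unique solution $w'=o(\tilde a)$, which is continuous in $\tilde a$. By Lemma~\ref{lem:conc} and \eqref{eq:S}, the second equation for $\tilde a\neq0$ reduces to
\begin{equation}\label{eq:bif}
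\eps=\tau\gamma\tilde a-q\tilde a^2+o(\eps),
\end{equation}
with a remainder that is continuous in $\tilde a$. Also $\bu=\tilde a\varpi\be+o(\tilde a)$ in $X$. Hence $a=\tilde a(1+o(1))$ and $\bu=aJ_0^{(n)}\be+o(a)$ uniformly.

For (i), we check that every spot A family is covered by this reduction. Lemma~\ref{lem:apriori} gives $\|\bu_1\|_X+\|w\|_X\leq CA$. The equation $\bu_2=(1-\chi)G_0\bN(\bu_1+\bu_2)$ is a contraction on small balls of both $X$ and $L^\infty$. The two fixed points agree, so $\|\bu\|_X\leq CA$, as required.

For (ii), put $\tilde a=\eps y/(\tau\gamma)$ if $\alpha=0$, and $\tilde a=\pm\sqrt{\alpha\eps}\,y$ if $\alpha>0$. With the appropriate sign, \eqref{eq:bif} becomes
\[
1=(1+q\alpha)y-q\alpha y^2+o(1).
\]
Since $q\alpha\ne1$, the root $y=1$ of the limit equation is simple, and the intermediate value theorem gives a solution $y=1+o(1)$. The density of the corresponding $\bu_1$ is $\cO(a)$ in $L^1$ and $\cO(a\eps^{-1/2})$ in $L^2$. By \eqref{eq:split}, the size $A$ of Definition~\ref{def:spot} therefore satisfies $A\leq C|a|+C\|\bu\|_\infty A$. So these solutions form a spot A family with parameter $\alpha$.
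\end{proof}

\subsection{The Spectrum for \texorpdfstring{$n\geq2$}{n>=2}}\label{ss:spec}

\begin{proof}[Proof of Theorem~\ref{thm:spot} (iii)]
Generalised eigenspaces decompose into sectors. They consist of Schwartz functions, so they can be computed in $X$. Fix a sector of degree $\ell$, and let $\Real z\geq\frac12k_*^2\eps^2$.

Let $\bV=D\bN(\bu)=2\bQ(\bu,\cdot)+3\bC(\bu,\bu,\cdot)+\cO(|a|^3)$. Then $\|R_\lambda'\bV\|_{X\to X}\leq C\Lambda|a|=o(1)$. For $\mathbf h\in Y$, the equation $(\lambda-\cL)\phi=\mathbf h$ is thus equivalent to
\begin{equation}\label{eq:res}
\phi=(I-R_\lambda'\bV)^{-1}(\psi\be+R_\lambda'\mathbf h),\qquad(I-S_zW'_\lambda)\psi=S_z\be^*(I-\bV R_\lambda')^{-1}\mathbf h,
\end{equation}
where $\psi$ has density supported in $I_\eps$, and
\[
W_\lambda':=\be^*\bV(I-R_\lambda'\bV)^{-1}\be=\be^*\bV\be+\be^*\bV R_\lambda'\bV\be+\cO(\Lambda^2|a|^3)\qquad\text{from $X$ to $Y$}.
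\]
Insert $\bu=w\be+\bv$. Up to errors $\cO(\Lambda^2|a|^3)\|\psi\|_X$, we have
\begin{align*}
\be^*\bV\be\,\psi&=2\gamma w\psi+2\be^*\bQ(\be,\bv)\psi+3\be^*\bC(\be,\be,\be)w^2\psi,\\
\be^*\bV R_\lambda'\bV\be\,\psi&=4w\,\be^*\bQ\big(\be,R_\lambda'\bQ(\be,\be)(w\psi)\big).
\end{align*}
By \eqref{eq:geff} and \eqref{eq:v}, it follows that
\begin{equation}\label{eq:W}
W_\lambda'\psi=2\gamma w\psi-\psi\,g_\lambda|_{\lambda=0}(w^2)-2w\,g_\lambda(w\psi)+o(\eps)\|\psi\|_X,
\end{equation}
uniformly in $\ell$ and $\lambda$. In particular $\|S_zW_\lambda'\|_{X\to X}\leq C\eps|z|^{-1/2}$, so there are no eigenvalues with $|z|\geq C\eps^2$.

It remains to consider $z=k^2\eps^2$ with $\Real k>0$ and $|k|\leq C$. Lemma~\ref{lem:conc}, \eqref{eq:W} and \eqref{eq:amp} give
\[
S_zW_\lambda'\psi=\tfrac2\pi\eps k_\ell\langle\psi\rangle S_z+\mathcal E_\lambda\psi,
\]
where $\mathcal E_\lambda$ is holomorphic in $\lambda$ and $\|\mathcal E_\lambda\|_{X\to X}=o(1)$ uniformly in $\ell$. The first term has rank one. Hence $I-S_zW_\lambda'$ is invertible except at the zeros of
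\[
D_\ell(k):=1-\tfrac2\pi\eps k_\ell\big\langle(I-\mathcal E_\lambda)^{-1}S_z\big\rangle=1-\frac{k_\ell}k+o(1),
\]
where it has a one-dimensional kernel.

Since $k_\ell\to0$, the numbers $k_\ell$ stay a fixed distance from $k_*$. By Rouch\'e's theorem, in the region $\Real k^2\geq k_*^2$ the function $D_\ell$ has exactly one zero if $k_\ell>k_*$, and none otherwise. This zero is simple, equals $k_\ell+o(1)$, and is real by conjugation symmetry. By \eqref{eq:res}, $(\lambda-\cL)^{-1}\mathbf h$ has at most a simple pole there for every $\mathbf h\in Y$, which excludes Jordan chains. Finally, the functions $\partial_{x_j}\bu$ have degree one and lie in the kernel of $\cL$, so $\lambda_1=0$.
\end{proof}

\subsection{Planar Spots}

\begin{proof}[Proof of Theorem~\ref{thm:spot} (i) for $n=1$]
Lemmas~\ref{lem:G} and~\ref{lem:apriori} give
\begin{equation}\label{eq:f}
\bff=\chi\,\omega_\eps^{-2}(\be^*\bF)\be+\cO(A^2\omega_\eps^{-1}),\qquad\sup_\cI|\be^*\bF|\leq C\eps A,\qquad\|\Pi\bff\|_{L^1}=o(\min\{\eps,A\}).
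\end{equation}
So $\bff$ has mass $o(A)$ outside $I':=\{|\rho-1|\leq\eps\Lambda^{1/2}\}$, and $\langle\bff\rangle=a\be+o(A)$.

Put $\varphi:=r-\frac\pi4$. For $\rho\in I'$ and $\Lambda/2\leq r\leq2/(\eps\Lambda)$ we have $J_0(\rho r)=(2/\pi r)^{1/2}(\cos\varphi+o(1))$. Using \eqref{eq:split} and the rapid decay of $\mathcal K$, we obtain on $\Lambda\leq r\leq1/(\eps\Lambda)$
\[
\bu_1=a\sqrt{\frac2{\pi r}}\cos\varphi\;\be+o(Ar^{-\frac12}),\qquad\bu_2=\frac{a^2}{\pi r}\big(G_0(0)+G_0(2)\cos2\varphi\big)\bQ(\be,\be)+o(A^2r^{-1}).
\]
On the same interval it follows, as in \eqref{eq:geff}, that
\[
\be^*\big(\bN(\bu)-\bQ(\bu_1,\bu_1)\big)=-\frac{\sqrt2\,a^3}{(\pi r)^{3/2}}\cos\varphi\,\big(g(0)+g(2)\cos2\varphi\big)+\big(o(1)+\cO(\gamma)\big)A^3r^{-\frac32}.
\]
We integrate this against $\rho J_0(\rho r)r\dd r$ for $\rho\in I'$. The result is $-\frac2\pi q\Lambda a^3+o(\eps A)$. By \eqref{eq:ubar}, all other radii contribute $\cO(A^3\log\Lambda)=o(\eps A)$. By \eqref{eq:product} and \eqref{eq:f}, the density of $\be^*\bQ(\bu_1,\bu_1)$ on $I'$ is $\frac2\pi\tau\gamma a^2+o(\eps A)$. Altogether,
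\[
\tfrac\pi2\be^*\bF=\tau\gamma a^2-q\Lambda a^3+o(\eps A)\qquad\text{on }I' .
\]
Let $\varpi$ now be the probability density on $\cI$ proportional to $\omega_\eps^{-2}$. Returning to \eqref{eq:f}, we find $\eps a=\tau\gamma a^2-q\Lambda a^3+o(\eps A)$ and
\begin{equation}\label{eq:profile}
\|\bff-a\varpi\be\|_{L^1}+\eps^{\frac12}\|\bff-a\varpi\be\|_{L^2}=o(A).
\end{equation}
With \eqref{eq:split}, this gives $A\leq C|a|+o(A)$. Hence $A\leq C|a|$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spot} (iv)]
Fix a small $c_*>0$, and take a sector whose degree $\ell$ is a multiple of six with $c_*\leq\eps\ell\leq2c_*$. There are at least $c/\eps$ such degrees. We verify the assumptions of Proposition~\ref{prop:crit} in each of these sectors, with $\kappa=\eps$.

First we show that $\|\bar u\theta_\eps\|=o(1)$ on the sector. For $r\geq\ell/4$, \eqref{eq:ubar} gives $\bar u\leq CA\ell^{-1/2}=o(\eps)$, while $\theta_\eps\leq2/\eps$. For frequencies $\rho>2$, the multiplier $\theta_\eps$ is bounded and $\|\bar u\|_\infty=o(1)$. In the remaining region, where $r\leq\ell/4$ and $\rho\leq2$, we have
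\[
|J_\ell(\rho r)|\leq(\ell/4)^\ell/\ell!\leq(\re/4)^\ell,
\]
which is exponentially small in $1/\eps$.

Let $\sP$ now be the multiplier $\mathbf 1_\cI$. If $h$ is radial with density $f$ supported in $\cI$, then by \eqref{eq:product} the operator $\sP h\sP$ acts on densities with a kernel bounded by $C\|f\|_{L^1}$. Hence
\[
\|\omega_\kappa^{-1}\sP h\sP\omega_\kappa^{-1}\|_{\fS_2}\leq C\|f\|_{L^1}/\kappa\qquad\text{for all }\kappa>0 .
\]
We have $V=2\gamma\be^*\bu_1+2\be^*\bQ(\be,\Pi\bu_1)+\cO(\bar u^2)$, and we choose $V_0:=2\gamma\sP(\be^*\bu_1)\sP$. The last two estimates and $\|\Pi\bff\|_{L^1}=o(\eps)$ give \eqref{eq:ass} with $\delta=o(1)$. They also give $\|B_{M\eps}\|_{\fS_2}\leq C/M$ for all $M\geq1$.

It remains to bound $\sup\spec B_\eps$ from below. Let $\phi$ be the function in the sector with density $\varpi$. In \eqref{eq:product} we have $P_\ell(\cos\vartheta)=\cos\ell\vartheta$ and $\cos(\ell\pi/3)=1$, so
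\[
|\cos\ell\vartheta-1|\leq C\ell^{\frac12}\big(|\rho-1|+|\rho_1-1|+|\rho_2-1|\big)^{\frac12}.
\]
Since $\int|\rho-1|^{1/2}\varpi\dd\rho\leq C\eps^{1/2}$, it follows from \eqref{eq:profile} that
\[
\frac{\langle V_0\phi,\phi\rangle}{\|\omega_\eps\phi\|^2}=\frac{2\tau\gamma a}\eps\big(1+\cO(\sqrt{c_*})+o(1)\big).
\]
By \eqref{eq:amp}, $\tau\gamma a/\eps\to1+q\alpha\geq1$. The quotient therefore exceeds $\frac32$ when $c_*$ is small. Proposition~\ref{prop:crit} gives an eigenvalue with $\Real\lambda\geq\mu/4$ in each sector.
\end{proof}

\subsection{Stable Spots}\label{ss:stable}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
At $q\alpha=1$ we have $k_\ell=4P_\ell(\frac12)-q_\ell/q$, which tends to zero as $\ell\to\infty$. So \eqref{eq:crit} gives $\sup_{\ell\geq2}k_\ell<1$, and this persists for $q\alpha$ in some interval $(1,t_0)$. On that interval $k_0=2-q\alpha<1$ as well. By Theorem~\ref{thm:spot} (iii), zero is then a semisimple eigenvalue of $\cL$ with eigenspace spanned by the $\partial_{x_j}\bu$, and the rest of the spectrum lies in $\Real\lambda\leq-c\mu$.

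Nonlinear stability follows by the standard argument \cite[\S5.1]{Henry}. The operator $\cL$ generates an analytic semigroup on the algebra $H^d$. Write a nearby solution as $\bu(\cdot-\bx_0(t))+\bv(t)$, with $\bv$ in the stable spectral subspace. Then
\[
|\dot\bx_0|+\|\dot\bv-\cL\bv\|_{H^d}\leq C_\mu\big(|\bx_0|+\|\bv\|_{H^d}\big)\|\bv\|_{H^d}.
\]
Duhamel's formula shows that $\bv$ decays exponentially, and that $\bx_0$ stays small and converges.

Put $\beta_0:=4t_0/(1+t_0)^2$. Any sequence $p\to0$ with $4q\eps/(\tau\gamma)^2\in\mathcal J$ has a subsequence along which this ratio converges to $4q\alpha/(1+q\alpha)^2$ for some $q\alpha\in(1,t_0)$. Theorem~\ref{thm:spot} (ii) provides spots along this subsequence, and they are stable. This proves the first assertion.

We turn to (i)--(iii). If $g$ is constant, the two cubic expressions in Lemma~\ref{lem:conc}, with $g_\lambda$ replaced by $g$, coincide. Hence $q_\ell'=q_\ell''$, and $q_\ell/q=3q_\ell''/q\geq0$. By Remark~\ref{rmk:const}, this applies in (i) and (ii).

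(i) It suffices to show that $P_\ell(\frac12)<\frac14$ for $\ell\geq2$ and $n\geq3$. The means of $\xi_1^2$, $\xi_1^4$ and $\xi_1^6$ over $S^{n-1}$ are $\frac1n$, $\frac3{n(n+2)}$ and $\frac{15}{n(n+2)(n+4)}$. By \eqref{eq:P}, the values of $2^\ell P_\ell(\frac12)$ for $\ell=2,3,4,5$ are
\[
1-\frac3n,\qquad1-\frac9n,\qquad1-\frac{18}n+\frac{27}{n(n+2)},\qquad1-\frac{30}n+\frac{135}{n(n+2)} .
\]
All four are less than $1$. For $\ell\geq6$,
\[
|P_\ell(\tfrac12)|\leq\int_{S^{n-1}}\Big(\frac{1+3\xi_1^2}4\Big)^3\dd\xi\leq\frac1{64}\Big(1+3+\frac{27}5+\frac{27}7\Big)=\frac{29}{140}<\frac14 .
\]

(ii) For $n=2$ the $P_\ell$ are the Legendre polynomials. Thus $q_\ell=3q\int_0^1P_\ell^2\dd x=3q/(2\ell+1)$ and $P_6(\frac12)=\frac{331}{1024}$. Hence
\[
k_0=2-q\alpha,\qquad k_6=\tfrac{331}{512}(1+q\alpha)-\tfrac3{13}q\alpha .
\]
We have $k_0>1$ for $q\alpha<1$ and $k_6>1$ for $q\alpha>\frac{2353}{2767}$. These two ranges cover all values of $\alpha$.

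(iii) To three decimal places, the Legendre values are
\[
\begin{array}{c|cccccccccc}
\ell&2&3&4&5&6&7&8&9&10&11\\\hline
P_\ell(\frac12)&-.125&-.438&-.289&.090&.323&.223&-.074&-.268&-.188&.064
\end{array}
\]
For $\ell\geq12$, Bernstein's inequality \cite[Theorem 7.3.3]{Szego} gives $P_\ell(\frac12)^2<4/(\sqrt3\pi\ell)<\frac1{16}$. So $P_\ell(\frac12)<\frac14$ for every $\ell\geq2$ except $\ell=6$. Condition \eqref{eq:crit} therefore holds if all $q_\ell\geq0$ and $q_6/q>\frac{75}{256}$.

The system \eqref{eq:three} has the same $\mu$ and $\gamma$ as the original system, and \eqref{eq:g} gives
\[
g(\rho)=g_0+\frac\beta{1+\sigma^2\rho^2}.
\]
Clearly $q>0$ and $q_\ell''\geq0$. By the Funk--Hecke formula, $q_\ell'$ is a positive multiple of an eigenvalue of the kernel $g(|\xi-\xi'|)/|\xi-\xi'|$ on $S^2$. This kernel is a positive superposition of Gaussians, so $q_\ell'\geq0$.

Finally, put
\[
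Z_\ell:=\int_0^1\frac{P_\ell(1-2x^2)+2P_\ell(x)^2}{1+4\sigma^2x^2}\dd x .
\]
As $\sigma\to\infty$, we have $\sigma Z_\ell\to\frac\pi4(1+2P_\ell(0)^2)$. Since $P_6(0)\ne0=P_1(0)$, it follows that $Z_6\geq Z_1\geq1/(2\sigma)$ for large $\sigma$. With $\beta>g_0\sigma$, we conclude that
\[
\frac{q_6}q=\frac{\frac3{13}g_0+\beta Z_6}{g_0+\beta Z_1}\geq\frac13>\frac{75}{256}.
\]
The $q_\ell$ depend continuously on $g\in L^1(0,2)$, uniformly in $\ell$, so the conditions are open.
\end{proof}

\section{Discussion}\label{s:discussion}

We have shown that small localised patterns at a generic Turing bifurcation are unstable, and that stable spots do bifurcate from the codimension-two point $\mu=\gamma=0$ in three and more dimensions. Both results come from the resonance between three critical wave vectors that form an equilateral triangle. Its strength in degree $\ell$ is $P_\ell(\frac12)$. In the plane this equals $\cos(\ell\pi/3)$ and does not decay, so perturbations that live far from the core feel the full resonance and almost none of the cubic damping. In four or more dimensions the resonance is too weak to compete with the radial mode at the fold. Three dimensions is the borderline case, and there the degree six alone decides the outcome.

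Several cases lie outside our theorems. We do not know whether \eqref{eq:size} can be removed for systems without gradient structure. The scaling \eqref{eq:regime} excludes the far end of the upper spot A branch, where $\alpha\to\infty$. We have also not treated rings with $\gamma(0)=0$, or planar spots with $q\alpha<0$, whose branch has no fold. Since our results concern small amplitudes, they are consistent with the stable planar patterns found at finite amplitude in \cite{LS,Cadiot}.

Six is the lowest positive degree that contains a harmonic with icosahedral symmetry. Theorem~\ref{thm:stable} (ii) thus suggests that localised icosahedral patterns branch from three-dimensional spots shortly before the fold. It would be interesting to know whether they become stable further along their branch, since they would then be stable small patterns of the three-dimensional Swift--Hohenberg equation.

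\end{document}
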